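\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{variant}[theorem]{Variant}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{Heights in the membership problem for complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In this note we bound the integers needed to write a polynomial as a combination of the equations of a complete intersection. The main term of the bound has optimal order: it is comparable to the arithmetic B\'ezout number, just as in the Nullstellensatz.

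Let $f_1,\dots,f_r\in\ZZ[x]=\ZZ[x_1,\dots,x_n]$ be non-constant polynomials, with $1\le r\le n$, and let $I\subseteq\QQ[x]$ be the ideal they generate. Given $g\in I\cap\ZZ[x]$, the \emph{arithmetic membership problem} asks for an identity
\[
a\,g\ =\ q_1f_1+\dots+q_rf_r,\qquad a\in\ZZ_{>0},\quad q_i\in\ZZ[x],
\]
with small degrees and small coefficients. For arbitrary ideals even the degrees can be doubly exponential in $n$ \cite{MM}. We assume throughout that the $f_i$ form a \emph{complete intersection}, meaning that their zero set in $\CC^n$ has codimension $r$ or is empty. The ideal need not be radical, and there may be components of excess dimension at infinity and modulo primes.

Say for the moment that the $f_i$ have degree at most $d$ and logarithmic height at most $h$. The degrees in this problem have long been understood: by Berenstein--Yger \cite{BY1} and Dickenstein--Fitchas--Giusti--Sessa \cite{DFGS}, they need exceed $\deg g$ only by about $d^r$. Heights are understood when $g=1$. The work of Berenstein--Yger \cite{BY2}, Philippon \cite{P}, Krick--Pardo--Sombra \cite{KPS} and D'Andrea--Krick--Sombra \cite{DKS} shows that the right order is then $d^{r-1}h$. For general $g$, Cramer's rule gives about $(\deg g+d^r)^nh$. Bounds of the shape $d^{O(n)}$ were found by Elkadi \cite{E} and, under reducedness hypotheses, by Krick--Pardo \cite{KP}; see also \cite{SY} for estimates on residues and eliminants. To our knowledge it has remained open whether the order $d^{r-1}h$ suffices for every member of every complete intersection.

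We show that it does. Write $\|q\|$ for the sum of the absolute values of the coefficients of a polynomial $q$, put $h(q)=\log\|q\|$, and set
\[
d_i=\deg f_i,\qquad D=d_1\cdots d_r,\qquad H=D\sum_{i=1}^r\frac{h(f_i)}{d_i},\qquad \lambda=\log(2nD).
\]
The letter $C$ denotes an absolute constant, not always the same one.

\begin{theoremalpha}\label{A}
There is a positive integer $a$, depending only on the $f_i$, with
\[
\log a\ \le\ (r+1)H+CnrD\log(2n),
\]
such that for every non-zero $g\in I\cap\ZZ[x]$ one can write $ag=\sum q_if_i$ with $q_i\in\ZZ[x]$ and
\begin{align*}
\deg(q_if_i)\ &\le\ \deg g+63\,nrD,\\
h(q_i)\ &\le\ h(g)+(3r+2)H+C(\deg g+nrD)\lambda.
\end{align*}
\end{theoremalpha}

\noindent In the notation above, $D\le d^r$ and $H\le rd^{r-1}h$. A single denominator serves for all $g$, and $\deg g$ is never multiplied by the heights of the $f_i$. Examples \ref{ex1} and \ref{ex2} show that in both height bounds the term involving $H$ is optimal up to a factor $O(r)$, even when $I$ is the ideal of one reduced point. We do not know whether that factor, or the logarithm $\lambda$ in the secondary term, can be removed. If $\ZZ[x]/(f_1,\dots,f_r)$ has no $\ZZ$-torsion, one can take $a=1$ and still have singly exponential bounds (Variant \ref{var}).

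Theorem \ref{A} rests on a statement that treats degrees, denominators and absolute values separately. View $f=(f_i)$ as a column vector, and for a row vector $q=(q_i)$ put $\deg_f q=\max_i\deg(q_if_i)$. A \emph{Koszul relation of degree $\le E$} is a row vector $f^{t}\Gamma$, where $\Gamma$ is an alternating matrix of polynomials with $\deg(\Gamma_{ij}f_if_j)\le E$. Let $N=21\,nrD$.

\begin{theoremalpha}\label{B}
There is a positive integer $a$, bounded as in Theorem \ref{A}, for which the following hold for all non-zero $g\in I\cap\ZZ[x]$.
\begin{enumerate}
\item[(i)] There is $q\in\QQ[x]^r$ with $g=qf$ and $\deg_fq\le\deg g+N$. Moreover, every $s\in\RR[x]^r$ with $sf=0$ is a Koszul relation of degree $\le\deg_fs+N$.
\item[(ii)] There is $q\in\ZZ[x]^r$ with $ag=qf$ and $\deg_fq\le\deg g+2N$.
\item[(iii)] There is $q\in\RR[x]^r$ with $g=qf$, $\deg_fq\le\deg g+2N$ and
\[
h(q_i)\ \le\ h(g)+(2r+1)H+C(\deg g+nrD)\lambda.
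\]
\end{enumerate}
\end{theoremalpha}

\noindent Part (ii) already has a consequence for the scheme over $\ZZ$ defined by the $f_i$.

\begin{corollaryalpha}\label{C}
The integer $a$ annihilates the torsion subgroup of $\ZZ[x]/(f_1,\dots,f_r)$.
\end{corollaryalpha}

\noindent To deduce Theorem \ref{A}, one observes that the integral solution in (ii) and $a$ times the small real solution in (iii) differ by a Koszul relation, and one rounds its coefficients. For Theorem \ref{B} we replace $f_j$ by $\varphi_j^2+\eps f_j$, with suitable $\varphi_j\in I$ supplied by the parametric Nullstellensatz of \cite{DKS}. The new equations have no excess component at the place under consideration, so their Koszul complex is exact there without any loss. The second assertion of (i) is then proved by factoring a map on Koszul homology through an exact complex, a device used by Lazarsfeld and Lee in \cite[Theorem B]{LL}.

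\section{Proofs}

We begin with two lemmas that are used in all three parts of Theorem \ref{B}.

Put $m=n-r$. Let $u=(u_{kl})$, with $0\le k\le m$ and $0\le l\le n$, be a matrix of indeterminates, and let
\[
L_k\ =\ u_{k0}+u_{k1}x_1+\dots+u_{kn}x_n.
\]
For a matrix $w$ of the same size as $u$, denote by $w^\circ$ the square submatrix formed by columns $0,\dots,m$.

\begin{lemma}\label{elim}
There is a non-zero form $\alpha\in\ZZ[u]$ of degree $\delta$, with $D\le\delta\le3nD$, which is divisible by $u_{00}^D\det u^\circ$ and satisfies an identity
\begin{equation}\label{alpha}
\alpha\ =\ \sum_{i=1}^rA_if_i+\sum_{k=0}^mA_k'L_k\qquad\text{in }\ZZ[u,x].
\end{equation}
Here $A_i$ is homogeneous of degree $\delta$ in $u$, $\deg_x(A_if_i)\le D$, and
\[
h(\alpha),\ h(A_i)\ \le\ H+CnD\log(2n).
\]
\end{lemma}

\begin{proof}
Since the zero set of $f$ has dimension at most $m$, the $n+1$ polynomials $f_1,\dots,f_r,L_0,\dots,L_m$ have no common zero over the algebraic closure of $\QQ(u)$. We apply to them the arithmetic Nullstellensatz with parameters \cite[Theorem 4.28]{DKS}. In the present case it states that there is an identity \eqref{alpha} with $0\neq\alpha\in\ZZ[u]$, in which every term has degree at most $D$ in $x$ and at most $(m+1)D$ in $u$, and in which the coefficients of $\alpha$ and of the $A_i$ have absolute value at most $\exp(H+CnD\log(2n))$.

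Only $\exp(CnD\log(2n))$ monomials can occur, so the same bound holds for the norms. Now take a homogeneous component of the identity with respect to $u$ in which the left side is non-zero, and multiply it by $u_{00}^D\det u^\circ$. The resulting degree is at most $(m+1)D+D+(m+1)\le3nD$.
\end{proof}

Let $K$ be a field containing $\QQ$. Suppose that $U=(U_{kl})$ is a matrix of polynomials of degree $\le1$ in $K[x]$ such that
\begin{equation}\label{incid}
U_{k0}+U_{k1}x_1+\dots+U_{kn}x_n\ =\ 0\qquad(0\le k\le m).
\end{equation}
Substituting $U$ for $u$ in \eqref{alpha} gives $\alpha(U)=\sum A_i(U,x)f_i$. If we do this for $r$ such matrices, and allow division by a non-zero scalar, we get polynomials
\begin{equation}\label{phi}
\varphi_j\ =\ \sum_{i=1}^rA_{ji}f_i,\qquad\deg\varphi_j\le\delta,\quad\deg(A_{ji}f_i)\le\delta+D\qquad(1\le j\le r).
\end{equation}
Set $B=2\delta+D$. Then $B\le7nD$, and so $(r+2)B\le N$.

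\begin{lemma}\label{perturb}
Given \eqref{phi} and $\eps\in K^*$, put
\[
f_j'\ =\ \varphi_j^2+\eps f_j,\qquad M\ =\ \eps\,\mathrm{Id}+(\varphi_jA_{ji})_{j,i}.
\]
Then $f'=Mf$ and $\deg(M_{ji}f_i)\le B$. Furthermore $\det M=\eps^r+bf$, where the row vector $b$ is given by
\begin{equation}\label{b}
b_i\ =\ \sum_{\emptyset\ne J\subseteq\{1,\dots,r\}}\eps^{r-|J|}\,\det(A_{jl})_{j,l\in J}\;A_{\min J,\,i}\prod_{j\in J,\ j\ne\min J}\varphi_j
\end{equation}
and satisfies $\deg_fb\le(r+1)B$. Consequently:
\begin{align}
g=qf\quad&\Longrightarrow\quad g\det M=(q\adj M)f',\label{down}\\
g\det M=q'f'\quad&\Longrightarrow\quad g=\eps^{-r}(q'M-gb)f.\label{up}
\end{align}
\end{lemma}

\begin{proof}
The first assertions are immediate from \eqref{phi}. Expansion in principal minors gives
\[
\det M\ =\ \sum_J\eps^{r-|J|}\det(A_{jl})_{j,l\in J}\prod_{j\in J}\varphi_j.
\]
In each term with $J\neq\emptyset$, substitute \eqref{phi} for the factor $\varphi_{\min J}$. This yields \eqref{b}, and the contribution of $J$ to $b_if_i$ has degree at most $|J|B+D$. Finally \eqref{down} follows from $(\adj M)f'=(\det M)f$, and \eqref{up} from $\eps^rg=g\det M-g\,bf$.
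\end{proof}

\begin{proof}[Proof of Theorem \ref{B}\textup{(i)}]
Take $K=\QQ$ and $\eps=1$. We first choose the $\varphi_j$ so that their leading forms are a regular sequence.

Let $v$ be a general rational matrix of size $(m+1)\times n$. The matrix $U=(-vx\mid v)$ satisfies \eqref{incid}, and $\alpha(U)=\pi(vx)$, where $\pi(T)=\alpha(-T\mid v)$ is a non-zero polynomial in $T_0,\dots,T_m$ divisible by $T_0^D$. Denoting leading forms by a bar, the leading form of $\pi(vx)$ is $\bar\pi(vx)$, since $v$ has rank $m+1$.

Suppose that $\bar\varphi_1,\dots,\bar\varphi_{j-1}$ is a regular sequence, with $j\le r$. The components of its zero set in $\CC^n$ have dimension $n-j+1\ge m+1$. A general $v$ therefore maps each of them dominantly to $\CC^{m+1}$, and $\bar\pi(vx)$ vanishes identically on none of them. So we may take $\varphi_j=\pi(vx)$. As $\deg\varphi_j^2\ge2D>d_j$, the leading forms $\bar f_j'=\bar\varphi_j^2$ are also a regular sequence.

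Now let $q'$ be a row vector over $\QQ[x]$ or $\RR[x]$ with $\deg(q'f')<\deg_{f'}q'$. Its terms of top degree give a relation among the $\bar f_j'$, which is a Koszul relation. Subtracting the corresponding Koszul relation among the $f_j'$ lowers $\deg_{f'}q'$ and does not change $q'f'$. By induction one obtains two facts:
\begin{itemize}
\item every $g'\in(f')$ equals $q'f'$ for some $q'$ with $\deg_{f'}q'\le\deg g'$;
\item every $s'$ with $s'f'=0$ equals $f'^{\,t}\Lambda$ for some alternating $\Lambda$ whose entries have degree $\le\deg_{f'}s'$.
\end{itemize}

By \eqref{down}, the first fact applies to $g'=g\det M$, which has degree at most $\deg g+rB$. Then \eqref{up} gives $g=qf$ with $\deg_fq\le\deg g+(r+1)B$.

Next suppose that $sf=0$, and put $E=\deg_fs$. The vector $s'=s\adj M$ satisfies $s'f'=0$ and $\deg_{f'}s'\le E+rB$. Write $s'=f'^{\,t}\Lambda$ as in the second fact. Then
\[
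(\det M)\,s\ =\ s'M\ =\ f^tM^t\Lambda M,\qquad(bf)\,s\ =\ f^t(b^ts-s^tb).
\]
Since $\det M-bf=1$, we find
\[
s\ =\ f^t\big(M^t\Lambda M-b^ts+s^tb\big).
\]
This is a Koszul relation of degree at most $E+(r+2)B\le E+N$.
\end{proof}

For parts (ii) and (iii) we use another substitution, the classical one that produces the equations of cones from a Chow form. Introduce homogeneous coordinates $X_0,\dots,X_n$, with $x_l=X_l/X_0$. Given a matrix $w$ over $K$ with $\alpha(w)\neq0$, put
\[
y_k=\sum_{l=0}^nw_{kl}X_l\quad(0\le k\le m),\qquad z_j=X_{m+j}\quad(1\le j\le r).
\]
These linear forms are a system of coordinates, because $\det w^\circ\neq0$. Let $e_l$ be the $l^{\text{th}}$ unit row vector and $y$ the column $(y_k)$. The matrix
\[
U^{(j)}\ =\ z_jw-y\,e_{m+j}
\]
satisfies $U^{(j)}X=0$, which is \eqref{incid} when $X_0=1$. Moreover $\alpha(U^{(j)})$ is a form of degree $\delta$ in $y_0,\dots,y_m,z_j$, equal to $\alpha(w)z_j^\delta$ when $y=0$.

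For a scalar $c\in K^*$ to be specified, we set $\Phi_j=\alpha(U^{(j)})/c$, and apply Lemma \ref{perturb} to
\[
\varphi_j=\Phi_j(1,x),\qquad A_{ji}=A_i\big(U^{(j)}(1,x),x\big)/c.
\]
The homogenization of $f_j'$ in degree $2\delta$ is
\[
F_j\ =\ \Phi_j^2+\eps X_0^{2\delta}f_j(X_1/X_0,\dots,X_n/X_0).
\]
Put $k_0=\deg g+N+(r-1)B$. By part (i) and \eqref{down}, the polynomial $g\det M$ is a combination of the $f_j'$ with coefficients of degree at most $k_0$. Thus its homogenization $G$ in degree $k_0+2\delta$ lies in $(F_1,\dots,F_r)\subseteq K[X]$. Conversely, by \eqref{up}, any expression
\begin{equation}\label{G}
G\ =\ \sum Q_jF_j,\qquad Q_j\in K[X]_{k_0},
\end{equation}
yields a solution of $g=qf$, namely
\begin{equation}\label{q}
q\ =\ \eps^{-r}\big(Q(1,x)M-gb\big),\qquad\text{with }\ \deg_fq\le\deg g+2N.
\end{equation}
It remains to choose $w$, $c$ and $\eps$ so that the $Q_j$ can be taken integral, or small.

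\begin{proof}[Proof of Theorem \ref{B}\textup{(ii)}]
Let $\eps$ and the entries of $w$ be indeterminates. Let $\OO$ be the ring obtained from $\ZZ[w,\eps]$ by inverting all primitive polynomials, and let $K$ be its fraction field. Every element of $\OO$ is an integer times a unit. Hence $\OO$ is a principal ideal domain whose primes are the rational primes, and it is faithfully flat over $\ZZ$. Take for $c$ the content of $\alpha$, and set
\[
a\ =\ c^{r+1}.
\]
Lemma \ref{elim} gives the required bound on $\log a$.

Both $\alpha(w)/c$ and $\det w^\circ$ are units of $\OO$. So $(y,z)$ are coordinates over $\OO$, and the $F_j$ lie in $\OO[X]$. The resultant of the forms $F_j|_{y=0}$ in $z_1,\dots,z_r$ is a polynomial in $\eps$ whose constant term is a power of $\alpha(w)/c$. It is therefore non-zero modulo every prime.

It follows that $F_1,\dots,F_r,y_0,\dots,y_m$ is a system of parameters, and hence that $F_1,\dots,F_r$ is a regular sequence, over $K$ and over every $\OO/p\OO$. Each graded piece of $\OO[X]/(F_1,\dots,F_r)$ thus has the same dimension over all these fields, and so is a free $\OO$-module.

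The entries of $cM$ lie in $\OO[x]$, so $c^rG\in\OO[X]$. The class of $c^rG$ in $\OO[X]/(F_1,\dots,F_r)$ vanishes over $K$, and by freeness it is zero. We can therefore solve \eqref{G} with $c^rQ_j\in\OO[X]$. By \eqref{b} we have $c^{r+1}b\in\OO[x]^r$, and $\eps$ is a unit. Hence the vector $q$ of \eqref{q} satisfies $aq\in\OO[x]^r$.

So the equation $ag=qf$, subject to $\deg_fq\le\deg g+2N$, has a solution over $\OO$. It is a finite system of linear equations with integer coefficients, and by faithful flatness it has a solution over $\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}\textup{(iii)}]
Take $K=\CC$, and write $|\xi|$ for the largest absolute value of an entry of a matrix $\xi$. Choose $w$ to maximize $|\alpha|$ on the polydisc $|w|\le1$, and put $c=\alpha(w)$. Since $\alpha$ has integer coefficients, $|c|\ge1$ by Cauchy's inequalities. By homogeneity,
\begin{equation}\label{three}
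|\alpha(w+\xi)|\ \le\ (1+1/\delta)^\delta|c|\ \le\ 3|c|\qquad\text{for }|\xi|\le1/\delta.
\end{equation}

We first control the change of coordinates. By \eqref{three} and the Schwarz lemma,
\[
|\alpha(w+\xi)/c-1|\ \le\ 4\delta|\xi|\qquad\text{for }|\xi|\le1/\delta.
\]
So $\alpha(w+\xi)\neq0$ when $|\xi|<1/(4\delta)$, and then $\det(w+\xi)^\circ\neq0$ too. It follows that the least singular value of $w^\circ$ is at least $1/(4\delta)$, whence $|(w^\circ)^{-1}|\le4\delta$.

Put $Y_k=100n\delta\,y_k$, and let $\|\cdot\|_*$ be the sum of the absolute values of the coefficients in the variables $(Y,z)$. With $\kappa=200n^2\delta$ we have $\|Y_k\|\le\kappa$ and $\|X_l\|_*\le\kappa$. Therefore
\begin{equation}\label{norms}
\kappa^{-e}\|P\|\ \le\ \|P\|_*\ \le\ \kappa^e\|P\|\qquad\text{for every form $P$ of degree $e$.}
\end{equation}

By \eqref{three} and Cauchy's inequalities, the coefficient in $\Phi_j$ of a monomial of degree $k$ in $y$ has absolute value at most $3\delta^k$. There are at most $n^k$ such monomials, so
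\[
\|\Phi_j-z_j^\delta\|_*\ \le\ 3\sum_{k\ge1}100^{-k}\ =\ \tfrac1{33}.
\]
Take $\eps=\frac14\kappa^{-2\delta}\exp(-H)$. Since $h(f_j)\le H$, we get
\begin{equation}\label{half}
\|F_j-z_j^{2\delta}\|_*\ \le\ \tfrac12.
\end{equation}
In particular $F_j$ does not vanish at a point with $Y=0$ and $|z_j|=\max_i|z_i|=1$. So the $F_j$ have no common projective zero on $Y=0$, and they form a regular sequence.

We now divide by the $F_j$, as in the usual proof of the Weierstrass division theorem. Call a monomial \emph{reduced} if it is divisible by no $z_j^{2\delta}$. Sorting the monomials of a form $P$, we can write $P=\sum Q_jz_j^{2\delta}+R$, where $R$ is a combination of reduced monomials and $\sum\|Q_j\|_*+\|R\|_*=\|P\|_*$. By \eqref{half}, the error $P-\sum Q_jF_j-R$ has norm at most $\frac12\|P\|_*$. Iterating and summing the geometric series, we arrive at an expression
\[
P\ =\ \sum Q_jF_j+R,\qquad\sum\|Q_j\|_*\le2\|P\|_*,
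\]
with $R$ again a combination of reduced monomials.

Thus the reduced monomials span $\CC[X]/(F_1,\dots,F_r)$. This ring has the same Hilbert function as $\CC[X]/(z_1^{2\delta},\dots,z_r^{2\delta})$, so they form a basis. Hence $R=0$ when $P=G$. In view of \eqref{norms}, we have solved \eqref{G} with
\[
\|Q_j\|\ \le\ 2\kappa^{2k_0+2\delta}\,\|g\|\,\|\det M\|.
\]

Finally we collect the estimates. We have $\log\kappa\le C\lambda$, and the entries of $U^{(j)}$ have norm at most $n+2$. So Lemma \ref{elim} and \eqref{norms} give
\[
h(\varphi_j)\le CnD\lambda,\qquad h(A_{ji}),\ h(M_{ji}),\ \log\eps^{-1}\ \le\ H+CnD\lambda.
\]
Consequently
\[
h(\det M)\le rH+CnrD\lambda,\qquad h(b_i)\le(r+1)H+CnrD\lambda.
\]
Since $k_0+\delta\le\deg g+2N$, the vector \eqref{q} satisfies
\[
h(q_i)\ \le\ h(g)+(2r+1)H+C(\deg g+nrD)\lambda.
\]
Its real part is the required solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
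The class of $g\in\ZZ[x]$ is a torsion element exactly when $g\in I$. In that case $a$ kills it, by Theorem \ref{B}(ii).
\end{proof}

We come now to Theorem \ref{A}. The integral solution just constructed may be very large, and the following lemma repairs this.

\begin{lemma}\label{round}
Suppose that $q^1\in\ZZ[x]^r$ and $q^2\in\RR[x]^r$ satisfy $q^1f=q^2f$ and $\deg_fq^1,\deg_fq^2\le E$. Then there is $q\in\ZZ[x]^r$ with $qf=q^1f$, $\deg_fq\le E+N$ and
\[
\|q_i\|\ \le\ \|q_i^2\|+r(n+1)^{E+N}\exp(H).
\]
\end{lemma}

\begin{proof}
By Theorem \ref{B}(i), the difference $q^2-q^1=f^t\Gamma$ is a real Koszul relation of degree $\le E+N$. Replace each coefficient of each $\Gamma_{ij}$ with $i<j$ by a nearest integer, and let $\Gamma_0$ be the resulting alternating matrix. Put
\[
q\ =\ q^1+f^t\Gamma_0\ =\ q^2+f^t(\Gamma_0-\Gamma).
\]
The first expression shows that $q$ is integral, that $qf=q^1f$, and that $\deg_fq\le E+N$. The second gives the estimate, because there are at most $(n+1)^{E+N}$ monomials of degree $\le E+N$, and $h(f_j)\le H$.
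\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply the lemma with $E=\deg g+2N$, taking for $q^1$ the solution in Theorem \ref{B}(ii), and for $q^2$ the solution in Theorem \ref{B}(iii) multiplied by $a$. The resulting degree is at most $\deg g+3N=\deg g+63\,nrD$. The height bound follows on adding the bound for $\log a$ to the one in (iii).
\end{proof}

\section{Examples and Complements}

We first check that the main terms in Theorem \ref{A} have the right size. For the degrees this is well known: an excess of order $D$ is needed already when $g=1$ (see \cite{K}). The two examples below adapt standard examples for the arithmetic Nullstellensatz (cf.\ \cite{KPS}). In both of them $r=n\ge2$, $d\ge2$, $T$ is a large integer, and $\nu=(d-1)d^{r-2}$.

\begin{example}\label{ex1}\textbf{(A large denominator).}
Let
\[
f_1=x_1-T,\qquad f_i=x_i-x_{i-1}^d\quad(1<i<r),\qquad f_r=x_{r-1}^{d-1}x_r.
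\]
Then
\[
\ZZ[x]/(f_1,\dots,f_r)\ \cong\ \ZZ[x_r]/(T^\nu x_r).
\]
So $I$ is the ideal of a reduced point, it contains $g=x_r$, and any denominator for $g$ is divisible by $T^\nu$. On the other hand $H=d^{r-1}\log T+O(1)$ as $T\to\infty$. Thus
\[
\log a\ \ge\ (1-1/d)H-O(1).\qed
\]
\end{example}

\begin{example}\label{ex2}\textbf{(Large coefficients in the absence of torsion).}
Replace $f_1$ in the previous example by $Tx_1-1$. The quotient ring is now $\ZZ[1/T]$, so $g=x_r$ needs no denominator. Evaluate any identity $ag=\sum q_if_i$ at the point
\[
\xi\ =\ (T^{-1},T^{-d},\dots,T^{-d^{r-2}},1).
\]
This gives $q_r(\xi)=aT^\nu$. Since $\xi$ lies in the unit polydisc, it follows that
\[
h(q_r)\ \ge\ \nu\log T\ =\ (1-1/d)H-O(1),
\]
however large the degrees of the $q_i$ are allowed to be.\qed
\end{example}

We close with the membership problem over $\ZZ$ itself, where no denominator is permitted. For arbitrary ideals Aschenbrenner \cite{A} has given doubly exponential bounds. For flat complete intersections, singly exponential bounds hold.

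\begin{variant}\label{var}
Assume that $\ZZ[x]/(f_1,\dots,f_r)$ is torsion-free, and let $a$ be as in Theorem \ref{B}. Then every non-zero $g\in I\cap\ZZ[x]$ can be written $g=\sum q_if_i$ with $q_i\in\ZZ[x]$ and
\[
\deg(q_if_i)\le E,\qquad h(q_i)\le h(g)+(2r+1)H+CE\lambda,
\]
where $E=\deg g+(3+2\log_2a)N$.
\end{variant}

\begin{proof}
Fix a prime $p$. We claim that every relation $s$ among the reductions of the $f_i$ modulo $p$ is a Koszul relation of degree $\le\deg_fs+N$. This is a question of linear algebra, so we may work over $\overline{\FF}_p$. By flatness, the zero set of the reductions is empty or has codimension $r$.

If it is empty, Jelonek's Nullstellensatz \cite{J} gives $1=bf$ with $\deg_fb\le D$, and then $s=f^t(b^ts-s^tb)$. If it is not empty, the reductions are non-constant. The degree bounds quoted from \cite{DKS} in Lemma \ref{elim} hold over an arbitrary field \cite[\S4]{DKS}. So the proof of Theorem \ref{B}(i) applies over $\overline{\FF}_p$ without change, and the claim follows.

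Now suppose that $pg_1=qf$ with $g_1\in\ZZ[x]$ and $q\in\ZZ[x]^r$. By the claim, $q\equiv f^t\Gamma\pmod p$ for an integral alternating matrix $\Gamma$ whose entries have degree at most $\deg_fq+N$. The vector $(q-f^t\Gamma)/p$ is then an integral solution for $g_1$, and its $\deg_f$ is at most $\deg_fq+N+2D\le\deg_fq+2N$.

Start from Theorem \ref{B}(ii), and remove the prime factors of $a$ one at a time. After at most $\log_2a$ steps we reach an integral solution of $g=qf$ with $\deg_fq\le E-N$. It remains to apply Lemma \ref{round} to this solution and the one in Theorem \ref{B}(iii).
\end{proof}

\noindent We do not claim that the bounds in the Variant are optimal.

\begin{thebibliography}{99}

\bibitem{A}
Matthias Aschenbrenner, Ideal membership in polynomial rings over the integers, J. Amer. Math. Soc. \textbf{17} (2004), pp. 407--441.

\bibitem{BY1}
Carlos Berenstein and Alain Yger, Bounds for the degrees in the division problem, Michigan Math. J. \textbf{37} (1990), pp. 25--43.

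\bibitem{BY2}
Carlos Berenstein and Alain Yger, Effective B\'ezout identities in $\QQ[z_1,\dots,z_n]$, Acta Math. \textbf{166} (1991), pp. 69--120.

\bibitem{DKS}
Carlos D'Andrea, Teresa Krick and Mart\'{\i}n Sombra, Heights of varieties in multiprojective spaces and arithmetic Nullstellens\"atze, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), pp. 549--627.

\bibitem{DFGS}
Alicia Dickenstein, Noa\"{\i} Fitchas, Marc Giusti and Carmen Sessa, The membership problem for unmixed polynomial ideals is solvable in single exponential time, Discrete Appl. Math. \textbf{33} (1991), pp. 73--94.

\bibitem{E}
Mohamed Elkadi, Bornes pour les degr\'es et les hauteurs dans le probl\`eme de division, Michigan Math. J. \textbf{40} (1993), pp. 609--618.

\bibitem{J}
Zbigniew Jelonek, On the effective Nullstellensatz, Invent. Math. \textbf{162} (2005), pp. 1--17.

\bibitem{K}
J\'anos Koll\'ar, Sharp effective Nullstellensatz, J. Amer. Math. Soc. \textbf{1} (1988), pp. 963--975.

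\bibitem{KP}
Teresa Krick and Luis Miguel Pardo, A computational method for Diophantine approximation, in \textit{Algorithms in Algebraic Geometry and Applications}, Progr. Math. \textbf{143}, Birkh\"auser, Basel (1996), pp. 193--253.

\bibitem{KPS}
Teresa Krick, Luis Miguel Pardo and Mart\'{\i}n Sombra, Sharp estimates for the arithmetic Nullstellensatz, Duke Math. J. \textbf{109} (2001), pp. 521--598.

\bibitem{LL}
Robert Lazarsfeld and Kyungyong Lee, Local syzygies of multiplier ideals, Invent. Math. \textbf{167} (2007), pp. 409--418.

\bibitem{MM}
Ernst Mayr and Albert Meyer, The complexity of the word problems for commutative semigroups and polynomial ideals, Adv. Math. \textbf{46} (1982), pp. 305--329.

\bibitem{P}
Patrice Philippon, D\'enominateurs dans le th\'eor\`eme des z\'eros de Hilbert, Acta Arith. \textbf{58} (1991), pp. 1--25.

\bibitem{SY}
Mart\'{\i}n Sombra and Alain Yger, Bounds for multivariate residues and for the polynomials in the elimination theorem, Mosc. Math. J. \textbf{21} (2021), pp. 129--173.

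\end{thebibliography}
\end{document}
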